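\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{nicefrac}
\usepackage{mathtools}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\las}{\operatorname{ac}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}

\title{Flip Distance of Non-Crossing Spanning Trees:\\
The Diameter in Convex Position is $8n/5-o(n)$}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Flip Diameter of Non-Crossing Spanning Trees in Convex Position}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{flip graph, non-crossing spanning tree, diameter, conflict graph}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study the flip graph $\F_n$ of non-crossing spanning trees on $n$ points in convex position, in which two trees are adjacent if they differ in one edge.
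The leading constant of its diameter has been open since the 1990s.
It is known to lie between $\nicefrac{11}{7}$ [Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber; 2026] and $\nicefrac{5}{3}$ [Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber; SODA 2025], and to be governed by the largest acyclic subsets of so-called \emph{conflict graphs}.

In this paper, we determine the constant: $\diam(\F_n)=\nicefrac{8}{5}\cdot n-o(n)$.
For the upper bound, we show that every conflict graph has an acyclic subset containing two fifths of its vertices, so that $\nicefrac85\cdot(n-1)$ flips always suffice.
For the lower bound, we give a recursive construction which shows that two fifths cannot be replaced by any larger constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic way to compare two non-crossing graphs on the same point set is to count the local changes needed to turn one into the other.
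The graphs and the permitted changes, called \emph{flips}, form a \emph{flip graph}, and the worst-case number of changes is its diameter.
Such diameters are hard to determine, even for points in convex position.
For triangulations the answer is $2n-10$ for $n>12$, by celebrated results of Sleator, Tarjan, and Thurston~\cite{STT} and Pournin~\cite{Pournin}.

In this work, we answer the corresponding question for spanning trees, up to lower-order terms.
Let $P$ be a set of $n$ points in convex position.
A \emph{non-crossing spanning tree} on $P$ is a tree with vertex set $P$ whose edges, drawn as straight segments, do not cross.
A \emph{flip} replaces one edge so that the result is again such a tree.
The resulting flip graph depends only on $n$ and is denoted by $\F_n$.
We write $\dist(T,T')$ for the distance of two trees in $\F_n$.

Avis and Fukuda~\cite{AF} proved $\diam(\F_n)\le 2n-4$ in 1996, and Hernando, Hurtado, M\'arquez, Mora, and Noy~\cite{HHMMN} proved $\diam(\F_n)\geq\lfloor\nicefrac32\cdot n\rfloor-5$ in 1999.
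The constant $\nicefrac32$ was believed to be correct until Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} placed it between $\nicefrac{14}9$ and $\nicefrac53$.
They associate a directed \emph{conflict graph} $H$ with every pair of trees and show that
\[
  \lim_{n\to\infty}\frac{\diam(\F_n)}{n}=2-\inf_H\frac{\las(H)}{|V(H)|},
\]
where $\las(H)$ is the size of a largest acyclic vertex set of $H$.
Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber~\cite{BDKUV} raised the lower bound to $\nicefrac{11}7$ and asked for the exact diameter.
We determine the limit.

\begin{theorem}\label{thm:main}
For $n\ge3$ points in convex position, the flip graph of non-crossing spanning trees satisfies
\[
  \Big(\frac85-o(1)\Big)\,n\;\le\;\diam(\F_n)\;\le\;\frac85\,(n-1).
\]
\end{theorem}

\Cref{thm:main} follows from two matching statements on conflict graphs.

\begin{theorem}\label{thm:upper}
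Every conflict graph $H$ satisfies $\las(H)\ge\nicefrac25\cdot|V(H)|$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a non-empty conflict graph $H$ with $\las(H)\le(\nicefrac25+\varepsilon)\cdot|V(H)|$.
\end{theorem}

For \cref{thm:upper}, we decompose the point set into a hierarchy of intervals and label each interval with a random pair of elements of $\{1,\dots,5\}$.
Each of the five elements then defines an acyclic set, and every vertex of $H$ lies in at least two of these sets in expectation.
For \cref{thm:lower}, we attach copies of a smaller example to a long chain of five-vertex gadgets.
If a fraction larger than $\nicefrac25$ were achievable, then a lexicographic potential would drop in one of the copies, and this cannot go on forever.

The lower bound remains valid if only \emph{compatible flips} (the two exchanged edges do not cross) or only \emph{rotations} (they share an endpoint) are allowed, since these restrictions can only increase distances.

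\subparagraph{Outline.}
Further literature is reviewed in \cref{sec:related}.
\Cref{sec:concepts} recalls conflict graphs and translates them into systems of red and blue arcs.
We prove \cref{thm:upper} in \cref{sec:upper} and \cref{thm:lower} in \cref{sec:lower}.
\Cref{sec:conclusion} lists open problems.

\subsection{Related work}\label{sec:related}

\subparagraph{Diameter.}
The upper bound of $2n-4$ was first improved by lower-order terms~\cite{ABB,BGNP}.
Bousquet, De Meyer, Pierron, and Wesolek~\cite{BDPW} obtained the first constant below $2$, namely $1.96$.
The bound of $\nicefrac53\cdot n-3$ in~\cite{BKUV} rests on a partition of every conflict graph into three acyclic sets.
If one of the two trees is \emph{stacked}, then $\nicefrac{14}9\cdot(n-1)$ flips suffice, which is asymptotically optimal for this class~\cite{BDKUV}.
For compatible flips and rotations, Aichholzer, Dorfer, and Vogtenhuber~\cite{ADV} proved upper bounds with leading constants $\nicefrac53$ and $\nicefrac74$, respectively.

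\subparagraph{Shortest flip sequences.}
Computing $\dist(T,T')$ is NP-hard in convex position~\cite{BDKUV}, and Dorfer~\cite{Dorfer} announced the analogous result for triangulations.
Shortest flip sequences may have to use auxiliary edges inside the convex hull~\cite{ADKRV1} and may have to remove edges common to both trees~\cite{ADKRV2}.

\subparagraph{Techniques.}
Conflict graphs, their relation to the diameter, and the blowup behind \cref{lem:totrees} are due to~\cite{BKUV}.
Both earlier lower bounds~\cite{BKUV,BDKUV} use only double conflicts, as does ours.
Three-colouring an outerplanar graph of nested edges is the key step in the treatment of stacked trees in~\cite{BDKUV}, and we use this idea at every level of our hierarchy.
The hierarchy itself is an analogue of Suri's window partition of a polygon~\cite{Suri}.
Our recursion, which provides one copy for each move of an adaptive adversary, is in the spirit of Burling's construction~\cite{Burling} and its interpretation as an on-line game~\cite{PKK}.

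\section{Fundamental concepts: Conflict graphs and cherry systems}\label{sec:concepts}

We first recall the definitions we need from~\cite{BKUV}; see also~\cite[Section~2]{BDKUV}.

\subparagraph{Gaps and edge pairs.}
Number the points along their convex hull and identify them with the integers $1,\dots,n$ on a line.
Two edges cross if and only if their four endpoints are distinct and alternate.
An edge $ij$ with $i<j$ has \emph{length} $j-i$ and \emph{covers} everything contained in the interval $[i,j]$.
The \emph{gaps} are the intervals $g_i=(i,i+1)$.
Given trees $T$ and $T'$, let $e_i$ and $e_i'$ be the shortest edges of $T$ and $T'$ that cover $g_i$.
This defines bijections between the gaps and the edges of either tree.
The edge $e_i$ (or $e_i'$) is \emph{near} if it shares exactly one endpoint with $g_i$.
We call its other endpoint \emph{far}.

\subparagraph{Conflict graphs.}
The vertices of the \emph{conflict graph} $H=H(T,T')$ are the gaps $g_i$ for which $e_i$ and $e_i'$ are distinct and both near.
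For $i\neq j$, there is a directed edge from $g_i$ to $g_j$ if
\begin{description}
\item[type 1] $e_i$ crosses $e_j'$, or
\item[type 2] $e_j'$ covers $e_i$ and $e_i$ covers $g_j$, or
\item[type 3] $e_i$ covers $e_j'$ and $e_j'$ covers $g_i$.
\end{description}
We write $\las(H)$ for the largest size of a vertex set that contains no directed cycle.

\begin{theorem}[\cite{BKUV}]\label{thm:BKUV}
Let $T,T'$ be non-crossing spanning trees on $n$ points in convex position and let $H=H(T,T')$.
\begin{romanenumerate}
\item If $V(H)=\emptyset$, then $\dist(T,T')\le\frac32(n-1)$.
Otherwise, $\dist(T,T')\le\max\big\{\frac32,\,2-\frac{\las(H)}{|V(H)|}\big\}(n-1)$.
\item If $V(H)\ne\emptyset$, then there is a constant $c=c(T,T')$ such that $\diam(\F_{\bar n})\ge\big(2-\frac{\las(H)}{|V(H)|}\big)\bar n-c$ for all $\bar n\geq1$.
\end{romanenumerate}
\end{theorem}

Part~(i) and \cref{thm:upper} give the upper bound in \cref{thm:main}.
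Part~(ii) and \cref{thm:lower} give $\liminf\diam(\F_n)/n\ge\nicefrac85-\varepsilon$ for every $\varepsilon>0$, which is the lower bound.

\subparagraph{Cherry systems.}
It is convenient to work in a model with a single type of conflict.
A \emph{cherry} $v$ consists of three points on a line: a \emph{centre} $m(v)$, a \emph{red tip} $r(v)$, and a \emph{blue tip} $b(v)$.
Its \emph{red arc} joins $m(v)$ to $r(v)$, and its \emph{blue arc} joins $m(v)$ to $b(v)$.
Two arcs \emph{cross} if their four ends are distinct and alternate.
A \emph{cherry system} is a finite set of cherries in which all points are distinct and no two arcs of the same colour cross.

There is a \emph{conflict} $u\to v$ if the red arc of $u$ crosses the blue arc of $v$, and a \emph{double conflict} if $u\to v$ and $v\to u$.
A set of cherries is \emph{acyclic} if it contains no directed cycle of conflicts, and \emph{independent} if it contains no double conflict.
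The next two lemmas translate between trees and cherry systems.

\begin{lemma}\label{lem:tocherries}
For every conflict graph $H$ there is a cherry system with one cherry for each vertex of $H$ such that every directed edge of $H$ is a conflict of the corresponding cherries.
\end{lemma}
\begin{proof}
Let $g_i\in V(H)$.
Place the centre of its cherry at the midpoint of $g_i$.
To get the red tip, move the far endpoint of $e_i$ towards $g_i$ by $1/(4\ell)$, where $\ell$ is the length of $e_i$.
To get the blue tip, move the far endpoint of $e_i'$ towards $g_i$ by $1/(4\ell'+1)$, where $\ell'$ is the length of $e_i'$.
All these points are distinct.

Edges that cover no common gap give disjoint arcs.
Suppose that $e_i$ covers $e_j$, where $i\ne j$.
Then $e_j$ does not cover $g_i$, because $e_i$ is the shortest edge of $T$ that does.
Moreover, if $e_j$ ends at the far endpoint of $e_i$, then this end is moved further for $e_j$ than for $e_i$.
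So the two red arcs are nested.
The same holds for blue arcs, and we have a cherry system.

Every endpoint is moved inwards by at most $\nicefrac12$, and by exactly $\nicefrac12$ only if it becomes a centre.
As distinct gaps have distinct centres, a crossing of type~1 is preserved.
In type~2, the gap $g_j$ lies at one end of $e_j'$, say the left end, and hence also at the left end of $e_i$.
Since $e_i$ is near, $g_i$ lies at its right end.
From left to right, we thus see the red tip of $g_i$, the centre of $g_j$, the centre of $g_i$, and the blue tip of $g_j$.
This is the required crossing.
Type~3 is symmetric.
\end{proof}

\begin{lemma}\label{lem:totrees}
Let $\sys$ be a cherry system with non-negative integer weights $\omega$ of total weight $W>0$, and suppose that every independent set has weight at most $\alpha W$.
Then for every $\varepsilon>0$ there is a non-empty conflict graph $H$ with $\las(H)\le(\alpha+\varepsilon)|V(H)|$.
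\end{lemma}
\begin{proof}
Let $\beta$ be a large integer.
Replace each centre $m(v)$ by a \emph{cluster} of $\beta\omega(v)+1$ consecutive points.
Joining all points of this cluster to $r(v)$, for every $v$, gives a non-crossing forest.
Extend it to a non-crossing spanning tree $T$ by adding edges between consecutive points.
Define $T'$ in the same way from the blue tips.

Let $g$ be a gap inside the cluster of $v$.
Both endpoints of $g$ are adjacent to $r(v)$ in $T$, so they are not adjacent to each other.
Hence the shortest edge of $T$ covering $g$ joins $r(v)$ to the endpoint of $g$ that is further from $r(v)$, and this edge is near.
The same holds for $T'$ and $b(v)$.
So all $\beta W$ gaps inside clusters are vertices of $H=H(T,T')$.

If $u$ and $v$ are in double conflict, then any gap in the cluster of $u$ and any gap in the cluster of $v$ form a directed $2$-cycle with edges of type~1.
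Therefore an acyclic set of $H$ contains at most $\alpha\beta W$ gaps inside clusters.
There are only $3|\sys|-1$ other gaps, so the claim follows for large $\beta$.
\end{proof}

\section{The upper bound}\label{sec:upper}

By \cref{lem:tocherries}, the following proposition implies \cref{thm:upper}.

\begin{proposition}\label{prop:upper}
Every cherry system $\sys$ has an acyclic subset of size at least $\nicefrac25\cdot|\sys|$.
\end{proposition}

We first describe shortest cycles of conflicts.
We then decompose $\sys$ into cells, derive a criterion for acyclicity, and finally construct a random set that meets this criterion.

\subsection{Shortest cycles}

Close the line to a circle, so that moving to the right becomes moving clockwise.
A cherry $v$ is \emph{positive} if, moving clockwise from $m(v)$, we meet $b(v)$ before $r(v)$.
Otherwise it is \emph{negative}.

\begin{lemma}\label{lem:cycle}
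Consider a shortest directed cycle within some set of cherries.
Then its cherries are all positive or all negative.
If they are positive, they can be numbered $v_1,\dots,v_k$ so that their points appear in the clockwise order
\[
  m(v_1),\,r(v_2),\,b(v_1),\,m(v_2),\,r(v_3),\,b(v_2),\,\dots,\,m(v_k),\,r(v_1),\,b(v_k).
\]
\end{lemma}
\begin{proof}
Draw the arcs as straight chords.
Number the cherries so that the blue chord of $v_i$ crosses the red chord of $v_{i+1}$ in a point $z_i$, with indices modulo $k$.
Since the cycle is shortest, there are no other crossings among these $2k$ chords.
Hence $m(v_1),z_1,\dots,m(v_k),z_k$ are the corners of a simple polygon $\Pi$.

We claim that $\Pi$ is convex.
The centres lie on the circle, so they are convex corners.
If $z_i$ were reflex, then the blue chord of $v_i$ would continue beyond $z_i$ into the interior of $\Pi$.
It would meet the boundary of $\Pi$ again before reaching $b(v_i)$, which is an additional crossing.
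This proves the claim.

Consequently, the centres appear in the order $m(v_1),\dots,m(v_k)$ in one of the two directions around the circle.
All of them lie in the wedge with apex $z_i$ spanned by $m(v_i)$ and $m(v_{i+1})$, while $b(v_i)$ and $r(v_{i+1})$ span the opposite wedge.
So in this direction, $m(v_i)$ is followed by $r(v_{i+1})$, $b(v_i)$, and $m(v_{i+1})$.
In particular, starting from any centre we meet its blue tip before its red tip.
Thus all cherries are positive if the direction is clockwise, and all are negative otherwise.
\end{proof}

By \cref{lem:cycle}, the union of an acyclic set of positive cherries and an acyclic set of negative cherries is acyclic.
Reflection exchanges the two kinds, so it suffices to prove \cref{prop:upper} when \emph{all cherries are positive}.

We use induction on $|\sys|$ and cut the circle open so that \emph{the leftmost point is a tip}.
If the points of a non-empty proper subset of $\sys$ are consecutive, then this subset has no conflict with the remaining cherries, and we apply induction to both parts.
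So we assume that \emph{there is no such subset}.

\subsection{Cells}

An arc \emph{leaves} a set of points if exactly one of its ends is in the set.
A \emph{cell} is a non-empty set $J$ of consecutive points, together with a colour, such that all arcs leaving $J$ have this colour.
The ends in $J$ of these arcs are the \emph{cut points} of $J$.
The \emph{children} of $J$ are the maximal non-empty sets of consecutive points of $J$ that contain no cut point.

\begin{observation}\label{obs:child}
If an arc has the colour of $J$ and one end in a child $K$ of $J$, then both its ends are in $K$.
\end{observation}

Indeed, such an arc does not leave $J$.
Its other end is not a cut point, since every point is the end of at most one arc of each colour.
No cut point lies between its ends, since arcs of the same colour do not cross.

Thus every child of $J$ is a cell of the opposite colour, and the arcs leaving it stay within $J$.
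The \emph{root} is the cell consisting of all points but the leftmost one, with the colour of the leftmost tip.
From now on, we only consider the root and its descendants.
By our last assumption, each of these cells has a cut point.
Hence every centre is a cut point of exactly one cell, and we say that this cell \emph{owns} the cherry.

\subparagraph{Arms and stems.}
We read red cells from left to right and blue cells from right to left.
Words such as \emph{before} and \emph{after} refer to the reading direction of the cell under consideration.
A cell and its children are read in opposite directions.

Let $v$ be a cherry owned by $J$.
Its \emph{stem} is the arc that leaves $J$, and its \emph{arm} is the other arc.
The tip of the arm lies in $J$ and is not a cut point, so it lies in a child $t(v)$ of $J$.
Since $v$ is positive, \emph{$t(v)$ comes after $m(v)$ in $J$}.

If $J$ has a parent, then the tip of the stem lies in the parent and is not one of its cut points.
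So it lies in a sibling $s(v)$ of $J$.
We call $v$ \emph{forward} if $s(v)$ comes after $J$ in the parent, and \emph{backward} otherwise.
The root owns a single cherry, which we declare to be backward.
As the stems leaving $J$ do not cross, we have the following.

\begin{observation}\label{obs:order}
In the reading direction of $J$, the centres of its forward cherries come before those of its backward cherries.
If $u$ and $v$ are forward and $m(u)$ comes before $m(v)$ in $J$, then $s(u)$ equals $s(v)$ or comes before it in the parent of $J$.
\end{observation}

\begin{lemma}\label{lem:acyclic}
Let every cell be declared either \emph{open} or \emph{closed}, and let $Z$ be a set of cherries such that for every $v\in Z$
\begin{itemize}
\item the cell $t(v)$ is closed,
\item if $v$ is forward, then $s(v)$ is closed, and
\item if $v$ is backward, then the cell that owns $v$ is open.
\end{itemize}
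Then $Z$ is acyclic.
\end{lemma}
\begin{proof}
Suppose not.
Take a shortest cycle in $Z$, and let $J$ be the smallest cell containing all its centres.
Number its cherries $v_1,\dots,v_k$ in the order of their centres in $J$.
Let $h_i$ be the tip of $v_i$ that has the colour of $J$, and let $f_i$ be the other tip.
For either colour of $J$, \cref{lem:cycle} says that the cyclic order in the reading direction of $J$ is
\[
  m(v_1),\,h_2,\,f_1,\,m(v_2),\,\dots,\,m(v_k),\,h_1,\,f_k .
\]

The arc from $m(v_k)$ to $f_k$ does not have the colour of $J$, so $f_k\in J$.
Suppose that $f_k$ comes after $m(v_k)$ in $J$.
Then so does $h_1$.
The arc from $m(v_1)$ to $h_1$ now stays in $J$, and by \cref{obs:child} it lies in a child of $J$.
This child contains all $k$ centres, contrary to the choice of $J$.
Hence $f_k$ comes before $m(v_1)$ in $J$.

It follows that $J$ does not own $v_k$, because arms point in the reading direction.
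So $m(v_k)$ lies in a child $K$ of $J$.
By the choice of $J$, both $m(v_1)$ and $f_k$ come before $K$.
Thus $v_k$ is a backward cherry owned by $K$, and $K$ is open.

Let $i$ be the largest index with $m(v_i)\notin K$.
Then $m(v_{i+1})\in K$, and $h_{i+1}\in K$ by \cref{obs:child}.
The tip $f_i$ lies between these two points, so $f_i\in K$.
If $m(v_i)$ is a cut point of $J$, this means $t(v_i)=K$.
Otherwise $m(v_i)$ lies in a child of $J$ before $K$.
Then $v_i$ is a forward cherry of that child with $s(v_i)=K$.
In both cases $K$ is closed, a contradiction.
\end{proof}

\subsection{A random labelling of the cells}

\subparagraph{Early and late children.}
From the root downwards, we classify the forward cherries of every cell as \emph{regular} or \emph{exceptional}, in such a way that the regular ones come first.
The root has no forward cherries.
Suppose that the forward cherries of $J$ have been classified.
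A child of $J$ is \emph{early} if it comes before the centre of some regular cherry of $J$, and \emph{late} otherwise.
So all early children come before all late children.
A forward cherry $v$ of a child $K$ of $J$ is \emph{exceptional} if $K$ is early and $s(v)$ is late, and \emph{regular} otherwise.
By \cref{obs:order}, the regular cherries of $K$ come before the exceptional ones, as required.

Since $t(v)$ comes after $m(v)$, we note that
\begin{equation}\label{eq:late}
  \text{$t(v)$ is late whenever $v$ is backward or exceptional.}
\end{equation}

Two children $K,L$ of $J$ are \emph{linked} if $L=s(v)$ for a forward cherry $v$ of $K$, or vice versa.
An early child is \emph{marked} if it owns an exceptional cherry.
A late child is \emph{marked} if it equals $t(v)$ for a regular cherry $v$ of $J$.

\begin{lemma}\label{lem:classes}
The early children of $J$ can be partitioned into classes $0$, $1$, $2$ such that linked early children are in different classes and no marked child is in class $0$.
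The same holds for the late children.
\end{lemma}
\begin{proof}
Consider the graph of links on the early children, or on the late children, with its vertices in the order of $J$.
Its edges come from stems of the same colour, so no two of them cross.

Moreover, no edge passes strictly over a marked child.
A marked early child sends a stem to a late child, and a marked late child receives an arm from a centre that comes before all late children.
In either case, this arc would cross the stem that defines the edge, and both arcs have the colour opposite to that of $J$.

Hence we may add a new vertex after all others and join it to all marked children without creating a crossing.
The resulting graph is outerplanar and thus has a proper $3$-colouring.
Let class $0$ be the colour class of the new vertex.
\end{proof}

Fix such partitions for every cell.
Nothing has been random so far.

\subparagraph{Labels.}
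We give each cell $J$ a triple $\Delta(J)\subset\{1,\dots,5\}$ and a \emph{pivot} $\pi(J)\in\Delta(J)$.
They determine two disjoint pairs,
\[
  N(J)=\Delta(J)\setminus\{\pi(J)\}\qquad\text{and}\qquad Q(J)=\{1,\dots,5\}\setminus\Delta(J).
\]
The root is labelled arbitrarily.
Once $J$ is labelled, we toss two fair coins for $J$, independently of all other coins, and label its children as follows.
\begin{description}
\item[Early children] get the triple $\Delta(J)$.
The first coin selects one of the classes $1$ and $2$, and this class gets the pivot $\pi(J)$.
Class $0$ gets the smaller element of $N(J)$ as its pivot, and the remaining class gets the larger one.
\item[Late children] get the triple $Q(J)\cup\{\pi(J)\}$.
Class $0$ gets the pivot $\pi(J)$.
Classes $1$ and $2$ get the two elements of $Q(J)$ as their pivots, in the order selected by the second coin.
\end{description}

\begin{lemma}\label{lem:labels}
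Let $v$ be a cherry owned by the cell $K$.
\begin{romanenumerate}
\item If $v$ is backward, then $N(t(v))\cap N(K)=\emptyset$.
\item If $v$ is forward, then $\Ex\,|N(t(v))\cap N(s(v))|\ge1$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
If $v$ is backward, then $t(v)$ is a late child of $K$ by~\eqref{eq:late}, so its triple is the complement of $N(K)$.
This proves~(i).

Let $v$ be regular.
Then $K$ and $s(v)$ are linked, and they are both early or both late.
So they have the same triple and different pivots, that is,
\[
  \pi(K)\in N(s(v))\subset\Delta(K).
\]
If $t(v)$ is early, then $N(t(v))$ and $N(s(v))$ are two pairs within the triple $\Delta(K)$, so they intersect.
If $t(v)$ is late, then it is marked and not in class $0$, so $\pi(K)\in N(t(v))$.
Again the two pairs intersect.

Finally, let $v$ be exceptional, and let $J$ be the parent of $K$.
Then $K$ is a marked early child of $J$, so $Q(K)=Q(J)$; call this pair $Q$.
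The cell $s(v)$ is a late child of $J$, and $t(v)$ is a late child of $K$ by~\eqref{eq:late}.
A late child of $J$ or $K$ has the pair $Q$ if it is in class $0$, and its pair meets $Q$ in any case.
So we are done if $s(v)$ or $t(v)$ is in class $0$.
Otherwise
\[
  N(s(v))=\{\pi(J),q\}\qquad\text{and}\qquad N(t(v))=\{\pi(K),q'\}
\]
with $q,q'\in Q$ and $\pi(J),\pi(K)\notin Q$.
Since $K$ is in class $1$ or $2$, the first coin of $J$ gives $\pi(K)=\pi(J)$ with probability $\nicefrac12$.
The second coin of $K$ gives $q'=q$ with probability $\nicefrac12$.
So the expected size of the intersection is $1$.
\end{proof}

\begin{proof}[Proof of \cref{prop:upper}]
Choose $i\in\{1,\dots,5\}$ uniformly at random, independently of the labels.
Declare a cell $J$ open if $i\in N(J)$, and closed otherwise.
Let $Z$ consist of the backward cherries whose owner is open, and of the forward cherries $v$ for which both $s(v)$ and $t(v)$ are closed.
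By \cref{lem:labels}(i), the set $Z$ satisfies the conditions of \cref{lem:acyclic}, so it is acyclic.

A backward cherry lies in $Z$ with probability $\nicefrac25$.
By \cref{lem:labels}(ii), a forward cherry $v$ lies in $Z$ with probability
\[
  \frac{5-\Ex\,|N(s(v))\cup N(t(v))|}{5}=\frac{1+\Ex\,|N(s(v))\cap N(t(v))|}{5}\ge\frac25 .
\]
Hence $\Ex\,|Z|\ge\nicefrac25\cdot|\sys|$, and some outcome is at least this large.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Fix an integer $D\ge2$.
We construct cherry systems $\sys_0,\sys_1,\dots$ and show that, for large $h$, no random independent set of $\sys_h$ contains every cherry with probability at least $\nicefrac25+\nicefrac{2}{(5D)}$.
The minimax theorem then provides the weights needed for \cref{lem:totrees}.

\subsection{The construction}

\subparagraph{Slots and bridges.}
The points of $\sys_h$ are divided into \emph{slots} $I_0,\dots,I_{D+1}$ of consecutive points, which are arranged from left to right as
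\[
  \cdots\quad I_4\quad I_2\quad I_0\quad I_1\quad I_3\quad I_5\quad\cdots
\]
In this section, we list the points of a slot \emph{outwards}: from right to left for even $d$, and from left to right for odd $d$.
Let $\chi_d$ be red for even $d$ and blue for odd $d$.
A \emph{$d$-bridge} is an arc of colour $\chi_d$ between $I_d$ and $I_{d+1}$.
Every arc of $\sys_h$ will either be a bridge or be \emph{local}, meaning that both its ends are in the same slot.
The following facts are immediate from the arrangement of the slots.

\begin{observation}\label{obs:bridges}
\begin{romanenumerate}
\item A local arc crosses a bridge if and only if an end of the bridge lies strictly between the ends of the local arc.
\item Two $d$-bridges do not cross if their ends are listed in the same order in $I_d$ and in $I_{d+1}$.
A $d$-bridge and a $d'$-bridge do not cross if $|d-d'|\ge2$.
\item A $(d-1)$-bridge crosses a $d$-bridge if, in $I_d$, the end of the $d$-bridge is listed before the end of the $(d-1)$-bridge.
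\end{romanenumerate}
\end{observation}

\subparagraph{The recursion.}
The system $\sys_0$ is empty.
For $h\geq1$, the system $\sys_h$ consists of $D$ copies of $\sys_{h-1}$, numbered $1,\dots,D$, and of five new cherries
\[
  w_d,\ x_d,\ y_d,\ z_d,\ u_d\qquad\text{for each } d\in\{1,\dots,D\}.
\]
If $v$ is one of these five, we write $v$ also for its centre, $v^+$ for its tip of colour $\chi_d$, and $v^-$ for its tip of colour $\chi_{d-1}$.

We cut the $j$-th copy into \emph{pieces} $C^j_{j-1},C^j_j,\dots,C^j_{D+1}$.
For $d\ge j$, the piece $C^j_d$ is slot $d$ of the copy.
The piece $C^j_{j-1}$ is the union of its slots $0,\dots,j-1$, which is a set of consecutive points of the copy.
Every piece keeps its left-to-right order.
Slot $I_d$ of $\sys_h$, listed outwards, is
\begin{equation}\label{eq:slot}
\begin{aligned}
  &C^1_d\ \cdots\ C^d_d\quad
   x_d^+\ \ w_d\ \ z_{d-1}^+\ \ u_{d-1}^+\quad
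   y_d\ \ z_d^-\ \ x_d^-\ \ y_d^+\ \ w_d^+\ \ x_d\\
  &\qquad C^{d+1}_d\ \ w_{d+1}^-\ \ z_d\ \ y_d^-\quad
   u_d\ \ u_{d+1}^- ,
\end{aligned}
\end{equation}
where points and pieces of non-existent cherries and copies are omitted.

Since $C^j_d$ is placed in $I_d$, the points of each copy keep their left-to-right order.
In particular, each copy keeps its crossings and its conflicts.
For $d\ge j-1$, the $d$-bridges of the $j$-th copy are $d$-bridges of $\sys_h$ between $C^j_d$ and $C^j_{d+1}$.
Each of its other arcs lies within one piece.
The new $d$-bridges are
\[
  w_{d+1}^-w_{d+1},\qquad z_dz_d^+,\qquad u_du_d^+,\qquad u_{d+1}^-u_{d+1},
\]
and all other new arcs are local.

\begin{lemma}\label{lem:valid}
Each $\sys_h$ is a cherry system.
\end{lemma}
\begin{proof}
By induction, two arcs of the same colour from the same copy do not cross.
An arc within a piece crosses no arc from outside its copy.
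It remains to consider the bridges and the new local arcs.

In both $I_d$ and $I_{d+1}$, the ends of the $d$-bridges are listed in the same order: first those of the copies $1,\dots,d+1$, then those of $w_{d+1}$, $z_d$, $u_d$, and $u_{d+1}$.
By \cref{obs:bridges}(ii), no two bridges of the same colour cross.

The new local arcs of colour $\chi_d$ in $I_d$ are $x_d^+x_d$, $w_dw_d^+$, and $y_dy_d^+$.
They are nested, and no end of a $d$-bridge lies between $x_d^+$ and $x_d$.
Those of colour $\chi_{d-1}$ are $y_dy_d^-$, $z_d^-z_d$, and $x_d^-x_d$.
They are nested as well, and no end of a $(d-1)$-bridge lies between $y_d$ and $y_d^-$.
Here we use that the only arcs leaving $C^{d+1}_d$ are $d$-bridges.
By \cref{obs:bridges}(i), this completes the proof.
\end{proof}

\subparagraph{Runners.}
For $1\le d\le D$, a \emph{$d$-runner} is a cherry whose arcs are a $(d-1)$-bridge and a $d$-bridge.
Let $R_d$ be the set of $d$-runners of $\sys_h$.
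Let $R_d^j$ be the set of $d$-runners of the $j$-th copy, taken with respect to the slots of that copy, and put $P_d=R_d^d$.
By construction,
\begin{equation}\label{eq:runners}
  u_d\in R_d\qquad\text{and}\qquad R_d^j\subseteq R_d\quad\text{for all } j\le d.
\end{equation}
A cherry of $P_d$ has its centre in $C^d_d$ and its tips in $C^d_{d-1}$ and $C^d_{d+1}$.
Define
\[
  A_d=\{z_d,u_d\}\qquad\text{and}\qquad B_d=P_d\cup\{w_d\}.
\]

\begin{lemma}\label{lem:conflicts}
For $h\geq1$, the system $\sys_h$ has the following double conflicts:
\begin{romanenumerate}
\item between consecutive cherries in the sequence $w_d,x_d,y_d,z_d$, for $1\le d\le D$;
\item between every cherry of $A_d$ and every cherry of $B_{d+1}$, for $1\le d<D$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
Each double conflict consists of two crossings, which we read off from~\eqref{eq:slot}.

For~(i), the arc $x_d^+x_d$ crosses the bridge ending at $w_d$, and $x_d^-x_d$ crosses $w_dw_d^+$.
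Next, $x_d^+x_d$ crosses $y_dy_d^-$, and $x_d^-x_d$ crosses $y_dy_d^+$.
Finally, $y_dy_d^-$ crosses the bridge ending at $z_d$, and $y_dy_d^+$ crosses $z_d^-z_d$.

For~(ii), let $v\in B_{d+1}$.
The $d$-bridge of $v$ ends in $I_d$ either in $C^{d+1}_d$ or at $w_{d+1}^-$.
This end lies between $z_d^-$ and $z_d$, and it is listed before $u_d$.
By \cref{obs:bridges}(i) and~(iii), the $d$-bridge of $v$ crosses both $z_d^-z_d$ and $u_d^-u_d$.

It remains to see that the other arc of $v$ crosses the $d$-bridges of $z_d$ and $u_d$.
If $v=w_{d+1}$, this holds because $z_d^+$ and $u_d^+$ lie between $w_{d+1}$ and $w_{d+1}^+$.
If $v\in P_{d+1}$, then its other arc is a $(d+1)$-bridge starting in $C^{d+1}_{d+1}$.
This piece is listed before $z_d^+$ and $u_d^+$, so \cref{obs:bridges}(iii) applies.
\end{proof}

\subsection{A decreasing potential}

Let $\alpha=\frac25+\frac{2}{5D}$.
Call a random independent set $Z$ of $\sys_h$ \emph{good} if it contains each cherry with probability at least $\alpha$.
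For a set $X$ of cherries, let $[X]$ be the indicator of the event $Z\cap X\ne\emptyset$, and let $\mu(X)=\Ex\,[X]$.
We write $[v]$ for $[\{v\}]$.

Since $P_d\subseteq R_d$, we always have $\mu(P_d)\le\mu(R_d)$.
The next lemma shows that these inequalities cannot all be almost tight.

\begin{lemma}\label{lem:drop}
If $h\ge1$ and $Z$ is good, then $\mu(P_j)\le\mu(R_j)-\nicefrac1D$ for some $j\in\{1,\dots,D\}$.
\end{lemma}
\begin{proof}
By \cref{lem:conflicts}(i) and by~\eqref{eq:runners}, respectively, every outcome of $Z$ satisfies
\begin{align*}
  [w_d]+[x_d]+[y_d]+[z_d]&\le 1+\max\{[w_d],[z_d]\},\\
  [u_d]+[P_d]&\le[R_d]+\min\{[u_d],[P_d]\}.
\end{align*}
The sum of the maximum and the minimum is at most $[A_d]+[B_d]$.
Indeed, if the minimum is $1$, then $[A_d]=[B_d]=1$, and the maximum alone never exceeds $[A_d]+[B_d]$.
Adding the two inequalities and taking expectations gives
\[
  5\alpha+\mu(P_d)\le1+\mu(R_d)+\mu(A_d)+\mu(B_d).
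\]
By \cref{lem:conflicts}(ii), we have $\mu(A_d)+\mu(B_{d+1})\le1$ for $1\le d<D$.
Hence $\sum_{d=1}^D(\mu(A_d)+\mu(B_d))\le D+1$, and summing over $d$ yields
\[
  \sum_{d=1}^D\big(\mu(R_d)-\mu(P_d)\big)\ge(5\alpha-2)D-1=1 .
\]
One of the $D$ terms is at least $\nicefrac1D$.
\end{proof}

Passing to the $j$-th copy thus decreases $\mu(R_j)$ and does not increase $\mu(R_d)$ for $d>j$.
We have no control over the values with $d<j$, so we give them much smaller weights.

\begin{proposition}\label{prop:nogood}
Let $M=2D+1$.
If $h\ge M^{D+1}$, then $\sys_h$ has no good random independent set.
\end{proposition}
\begin{proof}
For a good random independent set $Z$ of $\sys_h$, define
\[
  \Phi(Z)=\sum_{d=1}^D M^d\,\mu(R_d).
\]
Clearly $0\le\Phi(Z)<M^{D+1}$.
So it suffices to prove $\Phi(Z)\ge h$, which we do by induction on $h$.
The case $h=0$ is trivial.

For $h\ge1$, take $j$ from \cref{lem:drop}.
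The restriction $Z'$ of $Z$ to the $j$-th copy is a good random independent set of $\sys_{h-1}$, and $\Phi(Z')=\sum_d M^d\mu(R^j_d)$.
For $d>j$, we have $\mu(R_d^j)\le\mu(R_d)$ by~\eqref{eq:runners}.
For $d=j$, we have $\mu(R^j_j)\le\mu(R_j)-\nicefrac1D$.
For $d<j$, we use $\mu(R^j_d)\le1$.
Together,
\[
  \Phi(Z')\le\Phi(Z)-\frac{M^j}{D}+\sum_{d<j}M^d
  \le\Phi(Z)-\frac{M^j}{D}+\frac{M^j}{2D}
  \le\Phi(Z)-1 .
\]
By induction $\Phi(Z')\ge h-1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
Choose $D\geq2$ with $\frac{2}{5D}\le\frac\varepsilon2$, and let $h=(2D+1)^{D+1}$.
Consider the finite zero-sum game in which one player names an independent set of $\sys_h$, the other names a cherry, and the first player wins $1$ if the set contains the cherry.
By \cref{prop:nogood}, the value of this game is less than $\alpha$.
By the minimax theorem, there are non-negative rational weights on the cherries, with sum $1$, for which every independent set has weight less than $\alpha$.
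Scale these weights to integers and apply \cref{lem:totrees} with $\nicefrac\varepsilon2$.
We obtain a non-empty conflict graph $H$ with
\[
  \las(H)\le\Big(\alpha+\frac\varepsilon2\Big)|V(H)|\le\Big(\frac25+\varepsilon\Big)|V(H)|.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the infimum of $\las(H)/|V(H)|$ over all non-empty conflict graphs is exactly $\nicefrac25$.
Hence the flip graph of non-crossing spanning trees on $n$ points in convex position has diameter $\nicefrac85\cdot n-o(n)$.

Our result does not determine the lower-order term.
The systems in \cref{sec:lower} grow very quickly with $D$, so our lower bound approaches $\nicefrac85$ slowly.
Is $\nicefrac85\cdot n-\diam(\F_n)$ bounded, and if not, how fast does it grow?

For compatible flips and for rotations, the leading constants now lie in $[\nicefrac85,\nicefrac53]$ and $[\nicefrac85,\nicefrac74]$, respectively, with the upper bounds from~\cite{ADV}.
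Our upper bound does not carry over directly, because it may exchange two crossing edges in a single flip.
It would be interesting to know whether either restriction changes the constant.

\end{document}
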